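\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\Neu}{\mathrm N}

\title{Diffusive KPP Equations with Free Boundaries in Random Environments: Zero-Speed Spreading and Limit Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We determine how fast the free boundary $h(t)$ of a diffusive KPP equation advances through a random environment whose growth rate may change sign. In a stationary ergodic environment the spreading speed exists, but it can be zero, and we give a necessary and sufficient condition for it to be positive. Under finite range dependence, one exponent $\kappa$, computed from the linearized equation, governs the invasion. If $\kappa\le1$, the speed is zero and $h(t)=t^{\kappa+o(1)}$. If $1<\kappa\le2$, the speed is positive and the fluctuation exponent is $1/\kappa$. If $\kappa>2$, a central limit theorem holds. For Poisson distributed favorable patches we compute $\kappa$ and obtain Mittag-Leffler and stable limit laws. Thus the free boundary has the Kesten--Kozlov--Spitzer regimes of a random walk in a random environment, whereas the KPP equation without a free boundary always spreads linearly in the same environments.

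\section{Introduction}

This paper is concerned with the rate of spreading in the free boundary problem
\begin{equation}\label{main}
\begin{cases}
u_t=u_{xx}+uf(x,u), & t>0,\ 0<x<h(t),\\
h'(t)=-\mu u_x(t,h(t)), & t>0,\\
u_x(t,0)=u(t,h(t))=0, & t>0,\\
h(0)=h_0,\ u(0,x)=u_0(x), & 0\le x\le h_0,
\end{cases}
\end{equation}
where $\mu,h_0>0$, and $u_0\in C^2([0,h_0])$ is positive on $[0,h_0)$ with $u_0'(0)=u_0(h_0)=0$. The function $f$ is random, stationary in $x$, and decreasing in $u$. The growth rate $a(x)=f(x,0)$ is allowed to change sign. A typical example is $f=a(x)-u$, where $a$ is positive near the points of a Poisson process (the oases) and equals $-\gamma^2$ far from them (the desert).

Du and Lin \cite{DL} proposed \eqref{main} as a model of an invading species. For constant coefficients they proved that the species either vanishes or spreads, and that in the second case $h(t)/t$ has a positive limit. Positive speeds and semi-waves have since been obtained in environments that are periodic in time \cite{DGP,DM}, in space \cite{DLi}, or in both \cite{DDL}, and in environments almost periodic in space \cite{Li}; see also \cite{LZ}. Li, Liang and Shen proved the dichotomy for time almost periodic environments \cite{LLS1}, and found the speed when there is no dependence on $x$ \cite{LLS2}. They stressed the need to understand \eqref{main} in general non-periodic environments. Their hypothesis (H4) requires every sufficiently long and distant interval to sustain the population. Wang \cite{W} proved the dichotomy and estimates of the speed for certain sign-changing growth rates.

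A randomly fragmented habitat contains arbitrarily long stretches that cannot sustain the population, so it violates this hypothesis. For the equation on $\RR$ without a free boundary, spreading in random media is well understood: the speed is determined by the linearization \cite{GF,BN}, and a central limit theorem is known for a class of such media \cite{No}. Hostile stretches do not prevent linear spreading there (see Section 8). Since that equation is the limit of the free boundary problem as $\mu\to\infty$ \cite{DG}, one might expect the same of \eqref{main}. We show that this is false, and we determine what happens instead. Let $J(y)$ be the outward flux at $y$ of the steady state on $(-\infty,y)$ that vanishes at $y$.

\medskip\noindent$\bullet$ {\it In a stationary ergodic environment all spreading solutions have the same deterministic speed $c^*(\mu)\ge0$. It is positive if and only if $1/J$ has finite mean} (Theorem \ref{T1}).

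\medskip\noindent$\bullet$ {\it Under finite range dependence there is an exponent $\kappa\in(0,\infty]$, depending only on the law of $a$, such that $c^*>0$ if and only if $\kappa>1$. For $\kappa\le1$, $h(t)=t^{\kappa+o(1)}$. For $1<\kappa\le2$, the fluctuation exponent is $1/\kappa$. For $\kappa>2$, the fluctuations are Gaussian} (Theorem \ref{T2}).

\medskip\noindent$\bullet$ {\it For Poisson oases of intensity $\nu$, $\kappa=\nu/\gamma$. The limit law of $h(t)$ is Mittag-Leffler for $\kappa<1$ and stable for $1<\kappa<2$} (Theorem \ref{T3}).

\medskip
In particular, if $\nu\le\gamma$, the species invades the whole half line with speed zero, however large $\mu$ is and however rich the oases are. To our knowledge, neither the zero-speed phase nor any limit law for the fluctuations of $h(t)$ was previously known for \eqref{main} in a stationary random environment. The central limit theorem also applies to uniformly favorable environments.

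These regimes are the ones found by Solomon \cite{So} and by Kesten, Kozlov and Spitzer \cite{KKS} for transient random walks in a random environment, and the idea that rare traps dominate comes from that theory. Slow hopping between oases was also predicted by Missel and Dahmen \cite{MD} for a population of discrete particles. Problem \eqref{main} is nonlinear and has memory, and there is no exact formula for its arrival times. We therefore prove two PDE estimates. The first compares arrival times with $\int dy/(\mu J)$, with an error of lower order in $1/J$. The second shows that restarting the solution changes arrival times only by a local quantity. The dyadic argument that turns such near additivity into a limit theorem is in the spirit of \cite{CD}.

The paper is organized as follows. Section 2 gives the assumptions and main results, and Section 3 collects preliminary facts. Section 4 estimates arrival times in a fixed environment. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 5, 6 and 7. Section 8 contains remarks, including an extension to almost periodic forcing in time.

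\section{Definitions, Assumptions, and Main Results}

\subsection{Definitions and assumptions}

For a bounded interval $I$, let $\lambda(I)$ be the largest Dirichlet eigenvalue of $\partial_{xx}+a$ on $I$. Let $\Phi(I)\in SL_2(\RR)$ be the matrix that carries the Cauchy data of $\psi''+a\psi=0$ from the left end of $I$ to the right end. We use the following assumptions, in which all constants are deterministic.

\medskip\noindent{\bf (H1)} {\it $f$ is locally Lipschitz on $\RR\times[0,\infty)$ and $C^1$ in $u$. There are $b,B,M>0$ and $\Lambda\ge1$ such that $f_u\le-b$, $f(x,M)\le-1$, and, on $\RR\times[0,M]$, $f_u\ge-B$ and $|f|+1\le\Lambda^2$.}

\medskip\noindent{\bf (H2)} {\it The law of $f$ is invariant and ergodic under $x\mapsto x+1$, and $\PP(\lambda(I)>0)>0$ for some bounded interval $I$.}

\medskip\noindent{\bf (H3)} {\it There is an integer $\rho\ge1$ such that, for every $y$, the restrictions of $f$ to $x\le y$ and to $x\ge y+\rho$ are independent.}

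\medskip\noindent{\bf (H4)} {\it $f(x,u)=a_0(\operatorname{dist}(x,\Pi))-u$, where $\Pi$ is a Poisson process on $\RR$ of intensity $\nu$. The function $a_0$ is Lipschitz and nonincreasing, $a_0=-\gamma^2<0$ on $[R_0,\infty)$, and the largest Dirichlet eigenvalue of $\partial_{xx}+a_0(|x|)$ on $(-R_0,0)$ is positive.}

\medskip
Note that (H4) implies (H1)--(H3). Under (H1), \eqref{main} has a unique global solution, which depends continuously on the data and on $f$ and satisfies $h'>0$ for $t>0$ (see \cite{DL,DDL}). Moreover $u\le M$ for large $t$. Let $l^*$ be the infimum of those $y$ for which $\partial_{xx}+a$ on $(0,y)$, with conditions $\psi'(0)=\psi(y)=0$, has a positive eigenvalue. By (H2), $l^*<\infty$ a.s.

\begin{definition}
A solution of \eqref{main} is \emph{spreading} if $\lim_{t\to\infty}h(t)>l^*$. Its \emph{arrival time} at $x$ is $T(x)=\inf\{t\ge0: h(t)\ge x\}$.
\end{definition}

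Spreading holds whenever $h_0\ge l^*$. By Lemma \ref{sandwich} below it implies $h(t)\to\infty$, in agreement with the dichotomy of \cite{LLS1}. Statements in law refer to the randomness of the environment and to any measurable choice of initial data that spreads a.s.

Let $\phi_y$ be the largest solution of
\[
\phi''+\phi f(x,\phi)=0,\quad 0<\phi\le M\quad\text{on }(-\infty,y),\qquad \phi(y)=0
\]
(see subsection 3.1), and set
\[
J(y)=-\phi_y'(y),\qquad \Theta(x)=\int_0^x\frac{dy}{J(y)},\qquad \mathfrak m=\EE\,\Theta(1)\in(0,\infty].
\]

\begin{definition}
Set $Z_n(s)=\EE\big[\|\Phi([0,n])\|^s;\ \lambda([0,n])\le0\big]$. The \emph{trapping exponent} is
\[
\kappa=\sup\{s\ge0:\ Z_n(s)\to0\text{ as }n\to\infty\}.
\]
\end{definition}

\subsection{Main results}

\begin{theorem}[Spreading speed]\label{T1}
Assume (H1) and (H2). For each $\mu>0$ there is a constant $c^*=c^*(\mu)\ge0$ such that, a.s., every spreading solution satisfies $h(t)/t\to c^*$. Moreover:
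\begin{itemize}
\item[(1)] If $\mathfrak m<\infty$, then $0<c^*(\mu)\le\mu/\mathfrak m$ for all $\mu$, and $c^*(\mu)/\mu\to1/\mathfrak m$ as $\mu\to0$.
\item[(2)] If $\mathfrak m=\infty$, then $c^*(\mu)=0$ for all $\mu$, and $\mu T(x)/\Theta(x)\to1$ a.s.
\end{itemize}
\end{theorem}

\begin{theorem}[The three regimes]\label{T2}
Assume (H1)--(H3). Then $\kappa>0$, and $c^*>0$ if and only if $\kappa>1$. Spreading solutions satisfy the following.
\begin{itemize}
\item[(1)] If $\kappa\le1$, then $\log h(t)/\log t\to\kappa$ a.s.
\item[(2)] If $1<\kappa\le2$, then $x^{-\beta}(T(x)-x/c^*)$ tends to $0$ in probability when $\beta>1/\kappa$, and does not when $\beta<1/\kappa$.
\item[(3)] If $2<\kappa\le\infty$, then $(h(t)-c^*t)/\sqrt t$ converges in law to a centered Gaussian variable. Its variance is positive if $\kappa<\infty$.
\end{itemize}
\end{theorem}

Let $\mathcal S_\kappa$ be the stable variable whose Laplace transform $\EE e^{-s\mathcal S_\kappa}$ is $e^{-s^\kappa}$ if $0<\kappa<1$ and $e^{s^\kappa}$ if $1<\kappa<2$.

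\begin{theorem}[Limit laws]\label{T3}
Assume (H4). Then $\kappa=\nu/\gamma$. Let $K$ be the random variable of Lemma \ref{gap}, which lies between two positive constants and does not depend on $\mu$. For $\kappa\in(0,1)\cup(1,2)$ put $A=\nu|\Gamma(1-\kappa)|\,\EE K^\kappa$. Spreading solutions satisfy the following.
\begin{itemize}
\item[(1)] If $\kappa<1$, then $h(t)/(\mu t)^\kappa\Rightarrow A^{-1}\mathcal S_\kappa^{-\kappa}$.
\item[(2)] If $\kappa=1$, then $h(t)\log t/t\to\mu/(\nu\,\EE K)$ in probability.
\item[(3)] If $1<\kappa<2$, then $(h(t)-c^*t)/t^{1/\kappa}\Rightarrow-\mu^{-1}(c^*)^{1+1/\kappa}A^{1/\kappa}\mathcal S_\kappa$.
\end{itemize}
\end{theorem}

\section{Preliminary}

We assume (H1) and (H2) from now on. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Steady states}

A \emph{steady state} on an interval is a solution of $\phi''+\phi f(x,\phi)=0$ with $0<\phi\le M$ in its interior. Since $f_u<0$, on a bounded interval a nonnegative subsolution lies below a positive supersolution whenever their boundary data are ordered \cite{CC}. We use this without further comment.

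By (H2), there are an integer $L\ge3$ and $\lambda_0\in(0,BM]$ such that $\lambda([0,L])\ge\lambda_0$ with positive probability. Call $[i,i+L]$, $i\in\mathbb Z$, \emph{good} if $\lambda([i,i+L])\ge\lambda_0$. By the ergodic theorem, a.s. each of $[0,R]$ and $[-R,0]$ contains at least $cR$ non-overlapping good intervals for all large $R$. Under (H3), this fails for a given $R$ with probability at most $Ce^{-cR}$.

If $\psi$ is the principal eigenfunction of a good interval, with $\max\psi=1$, then $\lambda_0\psi/B$ is a subsolution. By Harnack's inequality there is therefore $c_1>0$ such that
\begin{equation}\label{good}
\text{every steady state is at least $c_1$ on the middle third of each good interval in its domain.}
\end{equation}

We use three families of steady states that vanish at $y$:
\begin{itemize}
\item $\phi^\Neu_y$ on $(0,y)$, with zero derivative at $0$, for $y>l^*$;
\item $\phi^m_y$ on $(m-1,y)$, with value $M$ at $m-1$, for $m\in\mathbb Z$ and $y\ge m$;
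\item the decreasing limit $\phi_y=\lim_{m\to-\infty}\phi^m_y$, which is positive by \eqref{good}.
\end{itemize}
Their fluxes at $y$ are $J^\Neu(y)$, $J^m(y)$ and $J(y)$, and a superscript $*$ stands for any one family. Each family increases with $y$. We write $\phi^m_\infty=\lim_{y\to\infty}\phi^m_y$.

\begin{lemma}\label{flux}
Let $\phi^*_y$ be defined on an interval of length at least $1$. Then $J^*(y)\le C$ and
\begin{equation}\label{local}
\phi^*_y(y-r)=J^*(y)\,r\,(1+O(r^2)),\qquad -(\phi^*_y)'(y-r)=J^*(y)(1+O(r^2))
\end{equation}
for $0\le r\le1/\Lambda$. Moreover, for small $\ep>0$,
\begin{equation}\label{almost}
J^*(y')\ge cJ^*(y)\ \text{ if }0\le y'-y\le3,\qquad J^*(y')\ge(1-C\ep)J^*(y)\ \text{ if }0\le y'-y\le\ep^3 .
\end{equation}
\end{lemma}

\begin{proof}
Since $|\phi''|\le\Lambda^2\phi$, we have
$J^*(y)\sin\Lambda r\le\Lambda\phi^*_y(y-r)\le J^*(y)\sinh\Lambda r$.
The first inequality holds for $r\le1/\Lambda$, and the second in the whole domain. This gives $J^*\le C$ and \eqref{local}. From $\phi^*_{y'}\ge\phi^*_y$ we get $J^*(y')\sinh\Lambda(r+y'-y)\ge J^*(y)\sin\Lambda r$. Now take $r=1/\Lambda$ or $r=\ep^2$.
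\end{proof}

\begin{lemma}\label{ratio}
(1) Let $\phi$ be a steady state on an interval containing $k$ non-overlapping good intervals. If $z\ge0$ is monotone there and $(\phi^2z')'\ge b\phi^3z$, then $\sup z\ge e^{ck}\inf z$.

(2) If $[m-1,y]$ lies in the domain of $\phi^*_y$ and contains $k\ge1$ non-overlapping good intervals, then $J^*(y)\le J^m(y)\le(1+Ce^{-ck})J^*(y)$. In particular, $J^m/J\to1$ and $J^\Neu/J\to1$ a.s. as $y\to\infty$.
\end{lemma}

\begin{proof}
(1) Suppose $z'\le0$; the other case is symmetric. Let $[i,i+L]$ be good. Integrating the inequality over its middle third gives $-\phi^2z'\ge bc_1^3z(i+L)$ on its first third. Hence $z(i)\ge(1+bc_1^3M^{-2})z(i+L)$.

(2) Put $\phi=\phi^*_y$ and $z=\phi^m_y/\phi-1\ge0$. Then
\[
(\phi^2z')'=\phi\,\phi^m_y\,\big(f(x,\phi)-f(x,\phi^m_y)\big)\ge b\phi^3z .
\]
The Wronskian $\phi^2z'$ vanishes at $y$, so $z'\le0$. By \eqref{good}, $z\le M/c_1$ in the middle of the first good interval. Since $z(y-)=J^m(y)/J^*(y)-1$, the claim follows from (1).
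\end{proof}

\subsection{Comparison principle and monotone solutions}

Solutions are extended by zero beyond their free boundaries. Upper and lower solutions vanish at their fronts and satisfy the first two equations of \eqref{main} with $\ge$ and $\le$, respectively. We use the following form of the comparison principle (cf. \cite[Lemma 3.5]{DL}).

\begin{lemma}\label{comp}
Let $(u,h)$ be a lower solution and $(\bar u,\bar h)$ an upper solution in $\{t\ge t_1,\ x\ge x_1\}$, with $\bar h$ nondecreasing and $\bar h(t_1)>\max\{h(t_1),x_1\}$. Suppose that $u\le\bar u$ at $t=t_1$, and that on $x=x_1$ either $u\le\bar u$ or $u_x\ge0\ge\bar u_x$. Then $u\le\bar u$ and $h<\bar h$ for all $t\ge t_1$.
\end{lemma}

\begin{proof}
The maximum principle gives $u\le\bar u$ as long as $h<\bar h$. At a first time with $h=\bar h$, Hopf's lemma would give $\bar h'>h'$, which is impossible.
\end{proof}

The existence proof in \cite{DL} straightens the free boundary by a change of variables supported near it. It applies unchanged when the condition at the fixed end is $u=M$. We call the following solutions $(U,H)$ \emph{monotone solutions}, and we write $y_0=H(0)$.
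\begin{itemize}
\item The solution of \eqref{main} starting from $\theta\phi^\Neu_{y_0}$, where $y_0>l^*$ is an integer and $0<\theta\le1$.
\item The solution $U^m$ on $(m-1,H(t))$ with $U^m(t,m-1)=M$, starting from $\phi^m_m$. Here $y_0=m$. Its arrival time at $x\ge m$ is denoted by $\tau(m,x)$, and depends only on $f$ restricted to $[m-1,x]$.
\end{itemize}
The initial data are stationary subsolutions, so $U\ge U(0,\cdot)$, and Lemma \ref{comp} gives $U_t\ge0$. Let $\phi^*_y$ be the family with the same condition at the fixed end. The maximum principle gives
\begin{equation}\label{below}
U(t,\cdot)\le\phi^*_{H(t)},\qquad\text{and hence}\qquad H'\le\mu J^*(H).
\end{equation}
Let $m>y_0$ be an integer and let $T$ be the arrival time of $U$. Then $U(t,\cdot)\le\phi^m_m$ on $[m-1,m]$ for $t<T(m)$. Applying Lemma \ref{comp} and letting $t\uparrow T(m)$, we obtain
\begin{equation}\label{super}
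T(x)\ge T(m)+\tau(m,x)\qquad(x\ge m).
\end{equation}

\begin{lemma}\label{mass}
(1) Let $\zeta(x)=\Lambda^{-1}\sinh\Lambda(x-x_0)$. If a solution satisfies $u\le M$ for $t\ge t_1$, and $x_0<h(t_1)$, then for $t_2\ge t_1$,
\begin{equation}\label{massineq}
\int_{t_1}^{t_2}u(t,x_0)\,dt\le\int_{x_0}^{h(t_2)}\zeta\,u(t_2,x)\,dx+\frac1\mu\int_{h(t_1)}^{h(t_2)}\zeta\,dx .
\end{equation}
(2) If $U$ is a monotone solution, $\mu\le\mu_0$, $y\ge y_0$ and $0<\delta\le1/(2\Lambda)$, then
\begin{equation}\label{history}
U(t,x)\ge\frac{c\,\delta^2}{T(y+\delta)-T(y)}\qquad\text{for } t\ge T(y+\delta),\ y-\delta\le x\le y,
\end{equation}
where $c$ depends only on $\mu_0$.
\end{lemma}

\begin{proof}
(1) This is the classical moment identity for Stefan problems:
\[
\frac{d}{dt}\int_{x_0}^{h(t)}\zeta\,(u+\mu^{-1})\,dx=u(t,x_0)+\int_{x_0}^{h(t)}u\,(\zeta''+f\zeta)\,dx\ge u(t,x_0).
\]
(2) By the mean value theorem there is $t'$ with $y+\delta/2<H(t')<y+\delta$ and $H'(t')\ge\frac\delta2/(T(y+\delta)-T(y))$. Since $U_t\ge0$, we have $U_{xx}\ge-\Lambda^2U$. Hence $U(t',H(t')-r)\ge H'(t')\sin(\Lambda r)/(\mu\Lambda)$ for $0\le r\le1/\Lambda$. Use $U_t\ge0$ again.
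\end{proof}

\begin{lemma}\label{sandwich}
Every spreading solution satisfies $h(t)\to\infty$. Moreover, there are $t_0$ and a monotone solution $U$ of \eqref{main}, with arrival time $T_U$, such that for every large integer $m$,
\[
\tau(m,x)\le T(x)\le t_0+T_U(x)\qquad(x\ge m).
\]
\end{lemma}

\begin{proof}
Take $t_0$ so large that $u\le M$ for $t\ge t_0$, and $l^*<y<h(t_0)$. For small $\theta$, $u\ge\theta\phi^\Neu_y$ at time $t_0$, and hence at all later times. With $x_0=y/2$, \eqref{massineq} shows that $h$ is unbounded. (The same argument applies to $U^m$.) Increasing $t_0$, we may take $y$ to be an integer, and Lemma \ref{comp} gives the upper bound. For the lower bound, take $m-1>h(t_0)$ and compare $u(T(m-1)+t,x)$ with $U^m(t,x)$ on $x\ge m-1$.
\end{proof}

\section{Arrival Times of Monotone Solutions}

In this section the environment is fixed and only (H1) is used. Let $U$ be a monotone solution with arrival time $T$ and flux $J^*$. For integers $n$, set
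\[
Y(y)=\frac1{\mu J^*(y)},\qquad Y_n=2+Y(n-1),\qquad \tau_n=T(n+1)-T(n),\qquad\vartheta=\frac{63}{64}.
\]

\begin{proposition}\label{arrival}
Let $\mu\le\mu_0$. For $x\ge y_0$ and integers $n>y_0$,
\begin{gather}
0\le T(x)-\int_{y_0}^xY\,dy\le\frac C\mu+C\int_{y_0}^xY^\vartheta\,dy,\label{law}\\
\tau_n\le C\,Y_n\log(e+T(n+1)).\label{cell}
\end{gather}
For $U=U^m$, the constant $C$ depends only on $\mu_0$ and the constants in (H1). For the Neumann solution it also depends on the initial datum.
\end{proposition}

We translate the fixed end to $0$. The initial datum enters the proof only through $y_0$ and the bound $U(0,x)\ge c(y_0-x)$. These are uniform for $U^m$, since $\phi^m_m(x)\ge M\sinh\Lambda(m-x)/\sinh\Lambda$. By \eqref{massineq} with $x_0=y_0-1/2$, we have $\tau_{y_0}\le C/\mu$. Put $\ell_i=\log(e+\tau_i)$.

\begin{lemma}\label{onecell}
There is a constant $C'$ such that, for $n>y_0$ and $L_n=\max\{\ell_i:\ y_0\le i\le n,\ n-i\le C'Y_n^3\}$,
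\[
\tau_n\le\int_n^{n+1}Y\,dy+CY_n^{31/32}(\log Y_n+L_n).
\]
\end{lemma}

\begin{proof}
Let $\ep=1/\lceil C_0Y_n^{1/32}\rceil$, where $C_0$ is a large constant, and put $\delta=\ep^3$. Divide $[n,n+1]$ into $\ep^{-3}$ steps of length $\delta$, and fix one step $[y,y+\delta]$. By \eqref{almost}, $Y\le CY_n$ on $[n-1,n+1]$. Set
\[
\phi=\phi^*_{y-2\delta},\qquad j=J^*(y-2\delta)\ge c/Y_n,\qquad k=\ep\delta j^2,\qquad x_1=y-3\delta,\qquad x_0=y-\ep^2 .
\]
The difficulty is that $\phi$ may be extremely small on long intervals, where convergence to it is slow. We construct a subsolution that discards these intervals and has almost the same value as $\phi$ at $x_0$.

\emph{Step 1: the subsolution.} For $0\le x\le x_1$ let
\[
s(x)=\int_x^{x_1}\phi^{-2},\qquad \chi(x)=\frac{\sinh\big((1-ks(x))_+\big)}{\sinh1},\qquad V=(1-\ep)\phi\chi .
\]
On $[x_1,y-\delta]$ let $V(x)=V(x_1)\sinh\Lambda(y-\delta-x)/\sinh2\Lambda\delta$.

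Where $\chi>0$ we have $\phi^2(\phi^2\chi')'=k^2\chi$. Since $V\le(1-\ep)\phi$, it follows that
\[
V''+Vf(x,V)=V\big[k^2\phi^{-4}+f(x,V)-f(x,\phi)\big]\ge V\big[k^2\phi^{-4}+b\ep\phi\big]\ge\sigma V,
\]
where
\[
\sigma=\min\{1,\ k^{2/5}(b\ep)^{4/5}\}\ge c\,\ep^{12/5}Y_n^{-4/5}.
\]
Here we used $p+q\ge p^{1/5}q^{4/5}$, which eliminates $\phi$. On $(x_1,y-\delta)$ we have $V''+Vf(x,V)\ge V\ge\sigma V$. By \eqref{local},
\[
\frac{V'}V(x_1-)=\frac{\phi'(x_1)}{\phi(x_1)}+\frac{k\coth1}{\phi(x_1)^2}=-\frac{1+O(\ep)}\delta,\qquad \frac{V'}V(x_1+)=-\frac{1+O(\delta^2)}{2\delta}.
\]
So the corner at $x_1$ is convex, as is the corner where $\chi$ becomes zero. At the fixed end, $V(0)\le M$, and $V'(0)\ge0$ in the Neumann case. As $f$ decreases in $u$, the function
\[
\min\{1,\theta_0e^{\sigma t}\}\,V(x)
\]
is a weak subsolution of the parabolic equation on $[0,y-\delta]$, for every $\theta_0>0$.

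By \eqref{local}, $ks(x_0)\le Ck/(j^2\delta)=C\ep$. Therefore
\begin{equation}\label{Vx0}
V(x_0)\ge(1-C\ep)\,j\ep^2 .
\end{equation}

\emph{Step 2: the waiting time.} Since $s(x)\ge(x_1-x)/M^2$, the support of $V$ lies within distance $3\delta+M^2/k\le CY_n^3$ of $y$. On this support $U(T(y),x)\ge c\delta^2e^{-L_n}$, provided $C'$ is large. This follows from \eqref{history} if $x\ge y_0-\delta$, and from the initial datum otherwise. Taking $\theta_0=c\delta^2e^{-L_n}/M$, we conclude that $U\ge V$ from time $T(y)+t_*$ on, where
\[
t_*\le C\sigma^{-1}(\log Y_n+L_n).
\]

\emph{Step 3: the crossing time.} Apply \eqref{massineq} on $[T(y),T(y+\delta)]$. By \eqref{below} and Lemma \ref{flux}, $U\le C\ep^2$ for $x\ge x_0$ during this time. So the first term on the right of \eqref{massineq} is at most $C\ep^6=C\ep\cdot\delta\ep^2$. The second is at most $(1+C\ep)\delta\ep^2/\mu$. With \eqref{Vx0} and \eqref{almost}, this gives
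\[
T(y+\delta)-T(y)\le t_*+(1+C\ep)\,\delta\,Y(y-2\delta)\le t_*+(1+C\ep)\int_{y-3\delta}^{y-2\delta}Y .
\]
Summing over the steps, we get $\tau_n\le\int_n^{n+1}Y+C\ep Y_n+\ep^{-3}t_*$. Both $\ep Y_n$ and $\ep^{-3}\sigma^{-1}\le C\ep^{-27/5}Y_n^{4/5}$ are $O(Y_n^{31/32})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arrival}]
Lemma \ref{onecell} gives $\tau_n\le CY_nL_n$, and hence \eqref{cell}. By \eqref{below}, $T(x)-\int_{y_0}^xY$ is nonnegative and nondecreasing, so it suffices to bound it at $\lceil x\rceil$. Below, sums run over $y_0<n<\lceil x\rceil$ and $y_0\le i<\lceil x\rceil$.

If $L_n=\ell_i>Y_n^{1/64}$, where $i$ attains the maximum, then $Y_n<\ell_i^{64}$ and $0\le n-i\le C\ell_i^{192}$. Charging each such $n$ to $i$, we obtain
\begin{equation}\label{book}
\sum_nY_n^{31/32}L_n\le\sum_nY_n^\vartheta+C\sum_i\ell_i^{257}.
\end{equation}
Now $\tau_n^{1/2}\le CY_n^{31/32}L_n$, and $\ell_i^{257}\le\eta\tau_i^{1/2}+C_\eta$ for every $\eta>0$. Inserting \eqref{book} and choosing $\eta$ small gives $\sum\ell_i^{257}\le C/\mu+C\sum Y_n^\vartheta$. By Lemma \ref{flux}, $\sum Y_n^\vartheta\le C/\mu+C\int_{y_0}^xY^\vartheta$. Summing the estimate of Lemma \ref{onecell} and using \eqref{book} proves \eqref{law}.
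\end{proof}

\section{Spreading Speed in Ergodic Environments and Proof of Theorem \ref{T1}}

We first prove a converse to \eqref{super}. Constants may now depend on $\mu$.

\begin{proposition}\label{restart}
Let $U$ be a monotone solution with arrival time $T$, and let $m>y_0$ and $R\ge1$ be integers. Suppose that each of $[m,m+R]$ and $[m+R,m+2R]$ contains $k$ non-overlapping good intervals. Put $\tau^*=1+T(m+2R+1)-T(m)$. Then
\[
T(x)-T(m)-\tau(m,x)\le C\tau^*\big(1+k+e^{-ck}\tau(m,x)\big)\qquad(x\ge m),
\]
where $c$ and $C$ do not depend on $U$, $m$ or $R$.
\end{proposition}

\begin{proof}
Let $t_0=T(m+2R+1)$ and $\phi=\phi^m_\infty$. By \eqref{below} and \eqref{history},
\[
\eta:=c/\tau^*\le U\le\phi\qquad\text{on }[t_0,\infty)\times[m,m+2R].
\]
Let $\mathcal L=\phi^{-2}\partial_x(\phi^2\partial_x)$. The ratio $w=U/\phi$ satisfies $w_t\ge\mathcal Lw+b\phi w(1-w)$. Hence $z=1/w-1$ satisfies the linear inequality
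\[
z_t\le\mathcal Lz-b\phi z,\qquad 0\le z\le M/\eta .
\]
Let $\psi$ solve $\mathcal L\psi=b\phi\psi$ with $\psi(m+R)=1$ and $\psi'(m+R)=0$. By Lemma \ref{ratio}(1), $\psi\ge e^{ck}$ at $m$ and at $m+2R$. The maximum principle gives
\[
z\le\frac M\eta\big(e^{-b\eta(t-t_0)}+e^{-ck}\psi\big).
\]
Thus for $t\ge t_1:=t_0+k/(b\eta)$ we have $U(t,m+R)\ge\theta\phi(m+R)$, where $1/\theta=1+C\tau^*e^{-ck}$.

Since $U^m_t\ge0$ and $\theta\le1$, the function $\theta U^m(\theta t,x)$ is a lower solution with the same $\mu$. It is bounded by $\theta\phi$, and at $t=0$ it vanishes for $x\ge m+R$. Comparing it with $U(t_1+t,x)$ on $x\ge m+R$ gives $T(x)\le t_1+\tau(m,x)/\theta$. This is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{ratio} and \ref{sandwich} and Proposition \ref{arrival}, a.s. every spreading solution satisfies
\[
(1-o(1))\frac{\Theta(x)}\mu\le T(x)\le(1+o(1))\frac{\Theta(x)}\mu+O\Big(\int_0^xJ^{-\vartheta}\,dy\Big).
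\]
By H\"older's inequality the last integral is at most $x^{1-\vartheta}\Theta(x)^\vartheta$. If $\mathfrak m=\infty$, then $\Theta(x)/x\to\infty$ by the ergodic theorem, and (2) follows.

Let $\mathfrak m<\infty$. By \eqref{super}, the stationary process $\tau(m,n)$ is superadditive. By \eqref{law} and $J^m\ge J$, $\EE\tau(0,n)\le Cn$. Kingman's theorem \cite{Ki} shows that $\tau(m,x)/x$ converges a.s. and in $L^1$ to a constant, which we call $1/c^*$. From \eqref{law} with $\mu_0=\max\{\mu,1\}$, and Lemma \ref{ratio},
\[
\frac{\mathfrak m}\mu\le\frac1{c^*}\le\frac{\mathfrak m}\mu+C\Big(\frac{\mathfrak m}\mu\Big)^{\vartheta},
\]
with $C$ independent of $\mu\le1$. This gives (1).

It remains to show that $T(x)/x\to1/c^*$. Lemma \ref{sandwich} gives $\liminf T(x)/x\ge1/c^*$. Apply Proposition \ref{restart} to the solution $U$ of that lemma, with $m$ fixed and $R$ large. We may take $k=\lfloor cR\rfloor$, and $\tau^*=O(R)$ by \eqref{law}. Hence
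\[
\limsup_{x\to\infty}T(x)/x\le\big(1+O(Re^{-cR})\big)/c^* .
\]
Now let $R\to\infty$.
\end{proof}

\section{Traps, Fluctuations, and Proof of Theorem \ref{T2}}

Throughout this section we assume (H1)--(H3).

\subsection{Traps}

\begin{proposition}\label{traps}
(1) We have $\kappa>0$. For $s>0$, $\EE J(0)^{-s}<\infty$ if and only if $s<\kappa$.

(2) Let $\kappa<\infty$. For large $r$ there are an integer $w\le C\log r$ and an event $\mathcal A(r)$, determined by $a$ on $[0,w]$, such that
\[
cr^{-\kappa}\le\PP(\mathcal A(r))\to0\quad(r\to\infty),\qquad \int_0^w\frac{dy}{J}\ge\int_0^w\frac{dy}{J^0}\ge cr\quad\text{on }\mathcal A(r).
\]
\end{proposition}

We first show that an interval with $\lambda\le0$ and a large transfer matrix forces a small flux.

\begin{lemma}\label{linear}
Let $z-y\ge3$ and $\lambda([y,z])\le0$. If the domain of $\phi^*_{z-1}$ contains $[y,z-1]$, then $\|\Phi([y,z])\|\le C/J^*(z-1)$.
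\end{lemma}

\begin{proof}
Let $z_1=z-1/\Lambda$. Let $S_1$ and $S_2$ solve $S''+aS=0$ and vanish with slope $-1$ at $z_1$ and at $z$, respectively. Both are positive on $(y,z_1)$.

Put $\phi=\phi^*_{z_1}$. Since $\phi''+a\phi\ge0$, the Wronskian of $\phi$ and $S_1$ shows that $\phi/S_1$ is nonincreasing. Thus $S_1\le M/J^*(z_1)$ on $[y,z_1]$.

The Wronskian of $S_1$ and $S_2$ equals $S_2(z_1)\ge c$, and $S_2/S_1$ is increasing. Evaluating this ratio at $z-2/\Lambda$ gives $S_2\le CS_1$ on $[y,y+1]$. Hence the Cauchy data of $S_1$ and $S_2$ at $y$ are $O(1/J^*(z_1))$. Their Cauchy data at $z$ form a bounded basis with determinant bounded away from zero. Conclude by $\|\Phi^{-1}\|=\|\Phi\|$ and \eqref{almost}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{traps}]
(1) We have $1\le\|\Phi(I)\|\le e^{\Lambda^2|I|}$, and the condition $\lambda\le0$ passes to subintervals. By (H3),
\[
Z_{n+\rho+n'}(s)\le e^{s\Lambda^2\rho}Z_n(s)Z_{n'}(s).
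\]
So $Z_n(s)\to0$ if and only if $e^{s\Lambda^2\rho}Z_n(s)<1$ for some $n$, and then the decay is exponential. This condition is open in $s$, and it holds at $s=0$ by (H2). Therefore $\kappa>0$, and $Z_n(s)\to0$ exactly when $s<\kappa$.

Suppose that $\EE J(0)^{-s}<\infty$. By Lemma \ref{linear} and dominated convergence,
\[
Z_n(s)\le C\,\EE\big[J(0)^{-s};\ \lambda([1-n,1])\le0\big]\to0 .
\]
Hence $s<\kappa$.

Conversely, let $s<\kappa$. Use a superscript $\eta$ for quantities defined with $a-B\eta$ in place of $a$. As $\eta\downarrow0$, the events $\{\lambda([0,n])\le B\eta\}$ decrease to $\{\lambda([0,n])\le0\}$, so $Z^\eta_n(s)\to Z_n(s)$. We can therefore fix $\eta<\min\{c_1,1/B\}$ such that $Z_n^\eta(s)$ decays exponentially.

Let $x_1<0$ be the largest point at which $\phi_0=\eta$; it exists by \eqref{good}. On $(x_1,0)$ we have $\phi_0''+(a-B\eta)\phi_0\le0$. It follows that $\lambda^\eta([x_1,0])\le0$ and $\phi_0\le J(0)S$, where $S''+(a-B\eta)S=0$, $S(0)=0$ and $S'(0)=-1$. With $n=\lfloor|x_1|\rfloor$, this gives $\eta\le CJ(0)\|\Phi^\eta([-n,0])\|$. Consequently $\EE J(0)^{-s}\le C+C\sum_nZ_n^\eta(s)<\infty$.

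(2) Let $Q$ be the supremum of $\|\Phi([0,n])\|$ over the integers $n\ge0$ with $\lambda([0,n])\le0$ (the value $n=0$ contributes $1$). It is a.s. a finite maximum. Put $q(r)=\PP(Q\ge r)$ and $C_1=e^{\Lambda^2(\rho+1)}$.

Let $r,r'>1$, and let $n_1$ be the first integer with $\|\Phi([0,n_1])\|\ge r$. If $Q\ge C_1rr'$, then $\lambda([0,n_1])\le0$, and some interval $[n_1+\rho,n]$ has $\lambda\le0$ and $\|\Phi\|\ge r'$. By (H3), $q(C_1rr')\le q(r)q(r')$. Thus $g(r)=q(r/C_1)$ is submultiplicative on $(C_1,\infty)$.

If $g(r_1)<r_1^{-\kappa}$ for some $r_1>C_1$, then $g(r)\le Cr^{-s}$ for some $s>\kappa$, so $\EE Q^\kappa<\infty$. This would give $Z_n(\kappa)\le\EE[Q^\kappa;\lambda([0,n])\le0]\to0$, contrary to the proof of (1). Hence $q(r)\ge cr^{-\kappa}$.

Let $\mathcal A(r)$ be the event that $\lambda([0,n])\le0$ and $\|\Phi([0,n])\|\ge r$ for some $3\le n\le w=\lfloor C\log r\rfloor$. Since $Z_n(0)$ decays exponentially, $q(r)/2\le\PP(\mathcal A(r))\le q(r)$ when $C$ is large. On $\mathcal A(r)$, Lemma \ref{linear} and \eqref{almost} give $1/J^0\ge cr$ on $[n-2,n-1]$.
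\end{proof}

\subsection{Near additivity}

In this subsection $\kappa>1$, and we fix $p\in(1,2]$ with $p<\kappa$. By \eqref{almost} and Proposition \ref{traps}, $\mathfrak m<\infty$. For integers $l<n$ set
\[
X(l,n)=\tau(l+\rho+1,n),\qquad X^\circ=X-\EE X,
\]
with $X(l,n)=0$ if $n\le l+\rho+1$. This variable depends only on $f$ restricted to $[l+\rho,n]$. So the variables attached to non-overlapping intervals are independent.

We recall the von Bahr--Esseen inequality \cite{BE}: independent centered variables satisfy $\EE|\sum\xi_i|^p\le2\sum\EE|\xi_i|^p$ for $1\le p\le2$.

\begin{proposition}\label{additive}
For integers $1\le N\le n$,
\begin{gather}
\Big\|X^\circ(0,n)-\sum_{0\le i<n/N}X^\circ\big(iN,\min\{(i+1)N,n\}\big)\Big\|_p\le C\Big(\frac nN\Big)^{1/p}\log^5(2N),\label{blocks}\\
|\EE X(0,n)-n/c^*|\le C\log^5(2n).\label{mean}
\end{gather}
Moreover, for every $\beta>0$ and every spreading solution, $T(n)$, $\tau(0,n)$ and $X(0,n)$ differ by $o(n^\beta)$ in probability.
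\end{proposition}

\begin{proof}
For integers $l<m<n$ let $\Delta=\tau(l,n)-\tau(l,m)-\tau(m,n)\ge0$ and $D=n-l$. We first show that
\begin{equation}\label{defect}
\|\Delta\|_p\le C\log^5D .
\end{equation}
Fix $p'\in(p,\kappa)$. By \eqref{law} and Proposition \ref{traps}, $\|\tau(l,n)\|_{p'}\le CD$. Apply Proposition \ref{restart} to $U^l$, with $R=\lceil\log^2D\rceil$ and $k=\lfloor cR\rfloor$. Outside an event of probability at most $CDe^{-cR}$, its hypothesis holds and $\tau(m,n)\le e^{ck}$. There we have $\Delta\le CR\tau^*$. On the exceptional event we use $\Delta\le\tau(l,n)$ and H\"older's inequality, which gives a bounded contribution.

It remains to estimate $\tau^*$. By \eqref{cell}, $\tau^*$ is at most $C\log(e+\tau(l,m+2R+1))$ times a sum of $2R+1$ variables that are bounded in $L^{p'}$. Since $\EE\tau(l,m+2R+1)\le CD$, the logarithm is $O(\log D)$ in every $L^q$, $q<\infty$. So $\|\tau^*\|_p\le CR\log D$, and \eqref{defect} follows.

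By \eqref{defect}, $\|\tau(l,n)-X(l,n)\|_p\le C\log^5(2(n-l))$. Hence \eqref{defect} also holds for
\[
\Delta_X=X(l,n)-X(l,m)-X(m,n),
\]
which depends only on $f$ restricted to $[l+\rho,n]$.

Now merge the blocks in \eqref{blocks} two at a time, until only $[0,n]$ remains. The $j$-th round produces at most $Cn/(2^jN)$ independent defects $\Delta_X$, each of norm at most $C\log^5(2^jN)$. By the von Bahr--Esseen inequality their centered sum has norm at most $C(n/(2^jN))^{1/p}\log^5(2^jN)$. Summing over $j\ge1$ gives \eqref{blocks}.

Similarly, $|\EE X(0,2n)-2\EE X(0,n)|\le C\log^5(2n)$. Since $\EE X(0,n)/n\to1/c^*$, iteration gives \eqref{mean}.

Finally, take $m$ and $U$ from Lemma \ref{sandwich}, and apply Proposition \ref{restart} with $R=\lceil\log^2n\rceil$. A.s. $\tau^*=O(R)$ and $\tau(m,n)=O(n)$, so $0\le T(n)-\tau(m,n)=O(\log^4n)$. For each fixed value of $m$, \eqref{defect} gives $\|\tau(0,n)-\tau(m,n)\|_p=O(\log^5n)$. As $m$ is a.s. finite, the last assertion follows.
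\end{proof}

\begin{lemma}\label{lower}
If $1<\kappa<\infty$ and $0<\beta<1/\kappa$, then $n^{-\beta}(\tau(0,n)-n/c^*)$ does not tend to $0$ in probability.
\end{lemma}

\begin{proof}
Suppose that it does. Then, for large $n$, $\PP(\tau(0,i)\ge i/c^*-n^\beta)\ge1/2$ for all $0\le i\le n$. Take $r=n^{\beta'}$ with $\beta<\beta'<1/\kappa$, and let $\pi=\PP(\mathcal A(r))$. Since $1/\pi\le Cn^{\kappa\beta'}$, we can place $k=\lfloor1/(4\pi)\rfloor$ integer windows $[i,i+w]$ in $[\rho,n-\rho-1]$, at mutual distances at least $\rho$.

For each window, let $\mathcal B_i$ be the event that the translate of $\mathcal A(r)$ occurs in it, and that
\[
\tau(0,i-\rho)\ge\frac{i-\rho}{c^*}-n^\beta,\qquad \tau(i+w+\rho+1,n)\ge\frac{n-i-w-\rho-1}{c^*}-n^\beta .
\]
These three conditions are independent, so $\PP(\mathcal B_i)\ge\pi/4$. Also $\PP(\mathcal B_i\cap\mathcal B_{i'})\le\pi^2$ for different windows. Hence
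\[
\PP\Big(\bigcup\mathcal B_i\Big)\ge\frac{k\pi}4-\frac{k^2\pi^2}2\to\frac1{32}.
\]
On $\mathcal B_i$, \eqref{law} gives $\tau(i,i+w)\ge cr$. By superadditivity, $\tau(0,n)\ge n/c^*+cn^{\beta'}-2n^\beta-C\log n$ on this event. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{almost} and Proposition \ref{traps}, $\mathfrak m<\infty$ if and only if $\kappa>1$. So the criterion for $c^*>0$ follows from Theorem \ref{T1}.

(1) For $s<\kappa\le1$, the ergodic theorem gives $\Theta(n)^s\le\sum_{i<n}(\Theta(i+1)-\Theta(i))^s=O(n)$ a.s. For $0<\beta<1/\kappa$, the interval $[0,n]$ carries $cn/\log n$ independent translates of $\mathcal A(n^\beta)$. The probability that none occurs is at most $\exp(-cn^{1-\beta\kappa}/\log n)$. By the Borel--Cantelli lemma, $\Theta(n)\ge cn^\beta$ for all large $n$. Thus $\log\Theta(x)/\log x\to1/\kappa$, and Theorem \ref{T1}(2) applies.

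(2) Use \eqref{blocks} with $N=1$ and $p$ close to $\kappa$, together with \eqref{mean} and Lemma \ref{lower}. Non-integer $x$ are handled by monotonicity of $T$.

(3) Take $p=2$ and let $s_n=\|X^\circ(0,n)\|_2$. For fixed $N$, the complete blocks in \eqref{blocks} are i.i.d. with variance $s_N^2$. Hence
\[
\limsup_{n\to\infty}\Big|\frac{s_n}{\sqrt n}-\frac{s_N}{\sqrt N}\Big|\le\frac{C\log^5(2N)}{\sqrt N}.
\]
It follows that $s_n/\sqrt n$ has a limit $\sigma$, and that $|s_N-\sigma\sqrt N|\le C\log^5(2N)$.

Apply the classical central limit theorem to the blocks, and then let $N\to\infty$ in \eqref{blocks}. By Proposition \ref{additive}, we get $(T(x)-x/c^*)/\sqrt x\Rightarrow\mathcal N(0,\sigma^2)$. Since $h(t)\ge x$ if and only if $T(x)\le t$, it follows that
\[
(h(t)-c^*t)/\sqrt t\Rightarrow\mathcal N\big(0,\sigma^2(c^*)^3\big).
\]
If $\sigma=0$, then $\|X(0,n)-n/c^*\|_2\le C\log^5(2n)$. By Lemma \ref{lower} this is impossible when $\kappa<\infty$.
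\end{proof}

\section{Poisson Oases and Proof of Theorem \ref{T3}}

Throughout this section we assume (H4). For consecutive points $x_i<x_{i+1}$ of $\Pi$, let $\xi_i=\int_{x_i}^{x_{i+1}}dy/J(y)$. This depends only on the points up to $x_{i+1}$.

We denote by $\EE_0$ the Palm expectation. Under it there is a point at $0$, the configuration on $(-\infty,0)$ is Poisson, and the next point is at an independent distance $\ell$, exponential with rate $\nu$. Let $\xi=\int_0^\ell dy/J$.

\begin{lemma}\label{gap}
We have $\kappa=\nu/\gamma$ and $\xi\le Ce^{\gamma\ell}$. For almost every configuration on $(-\infty,0)$, the limit
\[
K=\lim_{\ell\to\infty}e^{-\gamma\ell}\xi
\]
exists, and it lies between two positive constants.
\end{lemma}

\begin{proof}
Let $x_i\le y$ and $x_*=x_i-R_0/2$. As in \eqref{good}, (H4) gives $\phi_y(x_*)\ge c$. Put $\psi(x)=\sinh\gamma(y-x)/\sinh\gamma(y-x_*)$ and $v=\eta(\psi+\psi^2)$. For small $\eta$,
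\[
v''-\gamma^2v-v^2\ge(3\eta\gamma^2-4\eta^2)\psi^2\ge0 .
\]
Since $a\ge-\gamma^2$, $v$ is a subsolution on $(x_*,y)$. It follows that
\begin{equation}\label{gapbound}
1/J(y)\le Ce^{\gamma(y-x_i)} .
\end{equation}
This gives $\xi\le Ce^{\gamma\ell}$.

On the other hand, if $\Pi$ misses $(-d-R_0,R_0)$, then $M\ge\phi_0(-d)\ge J(0)\sinh(\gamma d)/\gamma$. Together with \eqref{gapbound}, this shows that $\PP(1/J(0)>r)$ is comparable to $r^{-\nu/\gamma}$ for large $r$. By Proposition \ref{traps}, $\kappa=\nu/\gamma$.

Let $V$ solve $V''+a_0(|r|)V=0$, with $V=e^{\gamma r}$ for $r\le-R_0$. By (H4), its first zero $r_*$ lies in $(-R_0,0)$. We study $J(\ell+r)$ as $\ell\to\infty$, for fixed $r\le0$.

If $r>r_*$, then $\partial_{xx}+a_0(|x|)$ has a positive Dirichlet eigenvalue on a long interval ending at $r$. So $J(\ell+r)$ stays bounded away from zero.

Let $r<r_*$ and $\phi=\phi_{\ell+r}$. For large $\ell$, $a(x)=a_0(|x-\ell|)$ on $[R_0,\ell+r]$. There $\phi$ is a subsolution of the linear equation, and $V(x-\ell)\int_{x-\ell}^rV^{-2}$ is a positive solution of it that vanishes at $\ell+r$. Comparison gives
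\begin{equation}\label{decay}
\phi(x)\le C(r)e^{-\gamma x}\qquad(R_0\le x\le\ell+r).
\end{equation}
The Wronskian of $V(x-\ell)$ and $\phi$ has derivative $V(x-\ell)\phi^2$. Integrating it,
\begin{equation}\label{wronskian}
e^{\gamma\ell}V(r)J(\ell+r)=e^{\gamma R_0}(\gamma\phi-\phi')(R_0)-\int_{R_0}^{\ell+r}e^{\gamma\ell}V(x-\ell)\phi^2\,dx .
\end{equation}

Consider the environment with all points in $(0,\infty)$ removed, and let $\chi$ be the increasing limit of its steady states $\phi_y$ as $y\to\infty$. Any subsequential limit $\tilde\phi$ of $\phi$ is a steady state of this environment on $\RR$. It satisfies $\tilde\phi\ge\chi$ and decays at $+\infty$, by \eqref{decay}. As in Lemma \ref{ratio}(2), $z=\tilde\phi/\chi-1$ is nonincreasing and satisfies $(\chi^2z')'\ge\chi^3z$. It is bounded by \eqref{good}, so Lemma \ref{ratio}(1) forces $z\equiv0$.

Thus $\phi\to\chi$ in $C^1_{\rm loc}$. By \eqref{decay}, the right side of \eqref{wronskian} converges to
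\[
k=e^{\gamma R_0}(\gamma\chi-\chi')(R_0)-\int_{R_0}^\infty e^{\gamma x}\chi^2\,dx .
\]
Clearly $k\le C$, and $k\ge c$ by \eqref{gapbound}. Finally, $e^{-\gamma\ell}/J(\ell+r)\le Ce^{\gamma r}$ by \eqref{gapbound}. Dominated convergence gives $K=k^{-1}\int_{-\infty}^{r_*}V\,dr$.
\end{proof}

From now on $\kappa<2$. Define
\[
r_n=\begin{cases}n^{1/\kappa},&\kappa\ne1,\\ n\log n,&\kappa=1,\end{cases}\qquad
G(v)=\begin{cases}1-e^{-v},&\kappa\le1,\\ e^{-v}-1+v,&\kappa>1,\end{cases}
\]
and put $A=\nu\,\EE K$ if $\kappa=1$. Let $N=\lfloor n^\eta\rfloor$, where $\eta>0$ is small, and let $R=\lceil\log^2n\rceil$. Set
\[
W=\int_{\rho+1}^N\frac{dy}{J^{\rho+1}(y)} .
\]
Its translates $W_i$ to the blocks $[iN,(i+1)N]$ are i.i.d.

\begin{lemma}\label{laplace}
For $s>0$, $(n/N)\,\EE G(sW/r_n)\to As^\kappa$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The variable $e^{\gamma\ell}$ has density $\kappa v^{-\kappa-1}$ on $(1,\infty)$. For $\kappa\ne1$ we have $\int_0^\infty G(v)\kappa v^{-\kappa-1}dv=|\Gamma(1-\kappa)|$. For $\kappa=1$ we have $\int_1^\infty G(tv)v^{-2}dv\sim t\log(1/t)$ as $t\to0$. So Lemma \ref{gap} and dominated convergence give
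\begin{equation}\label{single}
\nu n\,\EE_0G(s\xi/r_n)\to As^\kappa .
\end{equation}

Let $I$ be an interval of length $(1+o(1))N$, and put $v_i=s\xi_i/r_n$ for $x_i\in I$. In both cases $|G(v+v')-G(v)-G(v')|=(1-e^{-v})(1-e^{-v'})$. By induction,
\[
\Big|G\Big(\sum v_i\Big)-\sum G(v_i)\Big|\le\sum_{i<j}\min\{1,v_i\}\min\{1,v_j\}.
\]
Use $\xi_i\le Ce^{\gamma(x_{i+1}-x_i)}$ and the independence of successive gaps. The expectation of the right side is then at most $CN^2(\EE_0\min\{1,e^{\gamma\ell}/r_n\})^2$. This is $O(N^2/n^2)$ if $\kappa\le1$ and $O(N^2/r_n^2)$ if $\kappa>1$. In both cases it is $o(N/n)$ for small $\eta$. By Campbell's formula and \eqref{single},
\begin{equation}\label{many}
\frac nN\,\EE G\Big(\frac s{r_n}\sum_{x_i\in I}\xi_i\Big)\to As^\kappa .
\end{equation}

Outside an event of probability $O(Ne^{-cR})$, the interval $[\rho,R]$ contains $cR$ non-overlapping good intervals, and no gap meeting $[0,N]$ is longer than $R$. There Lemma \ref{ratio}(2) gives
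\begin{equation}\label{locJ}
J\le J^{\rho+1}\le(1+Ce^{-cR})J\quad\text{on }[R,N].
\end{equation}
Consequently
\[
(1-o(1))\sum_{x_i\in[R,N-R]}\xi_i\le W\le\sum_{x_i\in[-R,N]}\xi_i .
\]
The exceptional event contributes $o(N/n)$ to the expectations. If $\kappa\le1$ this is because $G\le1$. If $\kappa>1$ it follows from $G(v)\le v$ and H\"older's inequality, since the three variables have $L^p$ norm $O(N)$ for $1<p<\kappa$. As $G$ is increasing, \eqref{many} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Sums below are over the $\lfloor n/N\rfloor$ complete blocks in $[0,n]$.

(1), (2) Let $\kappa\le1$. By Lemma \ref{laplace},
\[
\EE\exp\Big(-\frac s{r_n}\sum W_i\Big)=\big(1-\EE G(sW/r_n)\big)^{\lfloor n/N\rfloor}\to e^{-As^\kappa}.
\]
With probability tending to one, \eqref{locJ} holds in every block. Then
\[
0\le\Theta(n)-\sum W_i\le o(1)\Theta(n)+E_n,
\]
where $E_n$ is the integral of $1/J$ over a deterministic set of $O(nR/N)$ unit intervals. For $p<\kappa$ we have $\EE E_n^p\le CnR/N$. Taking $p$ close to $\kappa$ shows that $E_n=o(r_n)$ in probability.

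By Theorem \ref{T1}(2), $\mu T(n)/r_n$ converges in law to $A^{1/\kappa}\mathcal S_\kappa$ if $\kappa<1$, and to the constant $A$ if $\kappa=1$. Statements (1) and (2) follow because $h(t)\ge x$ if and only if $T(x)\le t$.

(3) Let $1<\kappa<2$, and fix $q\in(\kappa,2)$ with $q\vartheta<\kappa$. By \eqref{law} and Proposition \ref{traps},
\[
\|X(0,N)-W/\mu\|_q\le CN .
\]
By the von Bahr--Esseen inequality, the centered sum of these differences over the blocks has norm at most $CN(n/N)^{1/q}$. This is $o(r_n)$ if $\eta$ is small. With $\eta$ now fixed, choose $p<\kappa$ so close to $\kappa$ that the right side of \eqref{blocks} is $o(r_n)$. The incomplete block is $O(N)$ in $L^1$. Proposition \ref{additive} therefore gives
\[
T(n)-\frac n{c^*}=\frac1\mu\sum(W_i-\EE W)+o(r_n)\quad\text{in probability}.
\]
Since $\EE W\le CN$,
\[
\log\EE e^{-s(W-\EE W)/r_n}=\EE G(sW/r_n)+O(N^2/r_n^2).
\]
By Lemma \ref{laplace}, the Laplace transform of $\sum(W_i-\EE W)/r_n$ converges to $e^{As^\kappa}$ for every $s\ge0$. The continuity theorem gives
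\[
(T(x)-x/c^*)/x^{1/\kappa}\Rightarrow\mu^{-1}A^{1/\kappa}\mathcal S_\kappa .
\]
Taking $x=c^*t+yt^{1/\kappa}$ yields (3).
\end{proof}

\section{Remarks}

We first check that the zero-speed phase is caused by the free boundary. Assume (H1) and (H2), and let $0\le u\le M$ be a nonzero solution of $u_t=u_{xx}+uf(x,u)$ on $\RR$. Let $I_1,I_2,\dots$ be successive non-overlapping good intervals in $[0,\infty)$. Let $\psi_i$ be their principal eigenfunctions, with maximum $1$, and put $\eta=\lambda_0/(2B)$.

Suppose that $u\ge\eta\psi_i$ at some time, and let $d$ be the distance from $I_i$ to $I_{i+1}$. Since $u_t\ge u_{xx}-\Lambda^2u$, after time $1+d$ we have $u\ge e^{-C(1+d)}$ on $I_{i+1}$. The function $\theta e^{\lambda_0t/2}\psi_{i+1}$ is a subsolution while its amplitude is at most $\eta$. So $u\ge\eta\psi_{i+1}$ after a further time $C(1+d)$. A good interval at distance $x$ is therefore occupied by time $Cx$, for large $x$.

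Thus, when $\kappa\le1$, the limit $\mu\to\infty$ of \cite{DG} does not commute with $t\to\infty$. The speed is zero for every finite $\mu$, while the limit problem spreads linearly.

We next consider time almost periodic environments, as in \cite{LLS1}. Replace $f$ in \eqref{main} by $a(x)+\alpha(t)-u$, where $a(x)-u$ satisfies (H1)--(H3) and $\alpha$ is H\"older continuous and almost periodic, with mean zero.

\begin{proposition}
Almost surely, the following hold for every solution with $h(t)\to\infty$.
\begin{itemize}
\item[(1)] Suppose that $\int_0^t\alpha$ is bounded. Then $\log h(t)/\log t\to\min\{\kappa,1\}$. Moreover, $h(t)/t\to0$ if $\kappa\le1$, and $\liminf h(t)/t>0$ if $\kappa>1$.
\item[(2)] Under (H4), $\log h(t)/\log t\to\min\{\nu/\gamma,1\}$ for every such $\alpha$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\ep>0$, approximation by trigonometric polynomials gives a bounded function $P$ with $|\alpha-P'|\le\ep$. In case (1) we may take $\ep=0$. The function $v=e^{-P}u$ satisfies
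\[
v_t=v_{xx}+v\,(a+\alpha-P'-e^Pv),\qquad h'=-\mu e^Pv_x .
\]
By Lemma \ref{comp}, from some time on $h$ lies between the fronts of spreading solutions of two autonomous problems. These have nonlinearities $a\pm\ep-e^{\mp\|P\|_\infty}v$ and coefficients $\mu e^{\pm\|P\|_\infty}$. The trapping exponent depends only on the growth rate, so Theorem \ref{T2} gives (1). Under (H4), for small $\ep$ the two exponents are $\nu/\sqrt{\gamma^2\mp\ep}$. Letting $\ep\to0$ gives (2).
\end{proof}

Finally, two questions are not settled here. We have not identified the law of the fluctuations at the critical values $\kappa=1$ and $\kappa=2$. For $\kappa<2$ outside (H4), we have determined the exponents but not the limit laws; as in \cite{KKS}, these should require a non-arithmeticity assumption.

\end{document}
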